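\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.0in, bottom=1.0in, left=1.0in, right=1.0in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{repthm}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\eps}{\varepsilon}

\title{Strong coloring with large parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partition the vertices of a graph into any number of large parts. We show that for $k \geq \max\set{\Delta, \omega+1, 9}$ there is a proper $k$-coloring that is equitable on every part at once. The required part size depends only on $k$, and $\omega+1$ cannot be replaced by $\omega$. When $k \geq (1+\eps)\Delta+2$, parts of size $qk$ suffice for all $q \geq q_0(\eps)$. When $\Delta$ is large and $\omega \leq \Delta-\Delta^{2/3}$, we can save a number of colors linear in $\Delta-\omega$, as in Reed's theorem.
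\end{abstract}

\section{Introduction}
We combine independent transversals with degree-choosability to color a graph evenly on all parts of a vertex partition. Given a partition $V_1, \ldots, V_m$ of $V(G)$, a \emph{strong $k$-coloring} is a proper coloring with $k$ colors in which each color appears $\floor{\card{V_i}/k}$ or $\ceil{\card{V_i}/k}$ times on $V_i$, for every $i$.

Two extreme cases are classical. With one part, Hajnal and Szemer\'edi \cite{HS} proved that any $k \geq \Delta+1$ works. With parts of size exactly $k$, we have the strong colorings of Alon \cite{Alon} and Fellows \cite{Fellows}. Here Haxell \cite{Hax04, Hax08} proved that $k \geq 3\Delta-1$ suffices, as does $k \geq (\frac{11}{4}+o(1))\Delta$. A short proof for $3\Delta$ is due to Aharoni, Berger and Ziv \cite{ABZ}. The strong coloring conjecture asks for $2\Delta$, which would be best possible \cite{ST}. Rabern \cite{Rabern} carried the recoloring method of \cite{ABZ} over to ordinary coloring with fewer than $\Delta$ colors, and so proved the conjectures of Borodin and Kostochka \cite{BK} and of Reed \cite{Reed} for graphs with dense neighborhoods.

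We go in the opposite direction and show that, once the parts are large, strong coloring obeys bounds of the Brooks, Borodin--Kostochka and Reed types. The number of parts is unrestricted throughout. Call a vertex $v$ \emph{$k$-flexible} if some proper $k$-coloring of $G$ uses at most $k-2$ colors on $N(v)$. Our main result holds for every $k \geq 3$.

\begin{repthm}{Main}
For every $k \geq 3$ there is $N$ such that the following holds. If $\Delta(G) \leq k$ and every vertex of $G$ is $k$-flexible, then every partition of $V(G)$ into parts of size at least $N$ has a strong $k$-coloring.
\end{repthm}

In a $(k-1)$-colorable graph every vertex is $k$-flexible. So we can apply the recent solution of the Borodin--Kostochka conjecture.

\begin{thm}[Wang \cite{Wang}; Rabern and Vlessis \cite{RV}]\label{BKthm}
Every graph with $\Delta \geq 9$ satisfies $\chi \leq \max\set{\omega, \Delta-1}$.
\end{thm}

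\begin{repthm}{StrongBK}
Let $k \geq 3$. If $G$ has no $K_k$, and either $\Delta(G) < k$ or $\Delta(G) = k \geq 9$, then every partition of $V(G)$ into parts of size at least $N(k)$ has a strong $k$-coloring.
\end{repthm}

For a single part this is a case of the conjecture of Chen, Lih and Wu \cite{CLW}. With many parts, excluding $K_k$ is essential: $\Delta+2$ colors always suffice for large parts, but $\Delta+1$ colors can fail however large the parts are. Given a little more room, the parts need only be a constant factor larger than in ordinary strong coloring.

\begin{repthm}{Linear}
For every $\eps > 0$ there is $q_0$ such that if $q \geq q_0$ and $\Delta(G) \leq \min\set{(1-\eps)k, k-2}$, then every partition of $V(G)$ into parts of size $qk$ has a strong $k$-coloring.
\end{repthm}

Reed \cite{Reed} proved that a constant fraction of the gap between $\Delta$ and $\omega$ can be saved in an ordinary coloring. The same is true for strong colorings when the gap is not too small.

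\begin{repthm}{StrongReed}
There is $C$ such that the following holds. Let $G$ have maximum degree $\Delta \geq C$ and clique number $\omega \leq \Delta-\Delta^{2/3}$, and let $\Delta-10^{-8}(\Delta-\omega) \leq k \leq \Delta$. Then every partition of $V(G)$ into parts of size at least $\Delta^{C\log\Delta}$ has a strong $k$-coloring.
\end{repthm}

These results fall short of the strong coloring conjecture, which is the case $q=1$, and of Reed's conjectured coefficient $\frac12$. We do not settle either one.

\section{Strong coloring}\label{Strong}
Suppose $k$ divides $N$. Any part of size at least $N$ can be cut into pieces of size exactly $N$ and one piece of size in $[N,2N)$. A strong $k$-coloring for the finer partition is strong for the original one. So it is enough to treat parts with sizes in $[N,2N)$.

For each $\Delta \geq 1$, Szab\'o and Tardos \cite{ST} partitioned a disjoint union of copies of $K_{\Delta,\Delta}$ into parts of size $2\Delta-1$ having no independent transversal. Padding their example shows what cannot be improved.

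\begin{lem}\label{Examples}
Let $\Delta \geq 2$ and $q \geq 1$. In each of the following cases some graph of maximum degree at most $\Delta$ has a partition into parts of size $qk$ with no strong $k$-coloring:
\begin{enumerate}
\item $2 \leq k \leq \Delta+1$, and then the graph can be taken $k$-colorable;
\item $k \geq \Delta+1$ and $q(k-\Delta-1) \leq \Delta-2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $s=k$ in the first case and $s=\Delta+1$ in the second. Then $1 \leq qk-(q-1)s \leq 2\Delta-1$. Shrink every part of the Szab\'o--Tardos example to $qk-(q-1)s$ vertices and add to it $q-1$ new disjoint copies of $K_s$. A color class with $q$ vertices in each part would contain an old vertex from each part, and hence an independent transversal of the example.
\end{proof}

Thus $q_0$ in Theorem \ref{Linear} must grow at least linearly in $1/\eps$. Some lower bound on $k$ is also needed when $\Delta = k$ in Theorem \ref{StrongBK}. Take $\Delta=k=5$, shrink the parts of the example to five vertices, and pad with copies of $C_5$ with each vertex blown up to an edge. Each copy has ten vertices and independence number two, so the same argument applies, and there is no $K_5$.

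\section{The recoloring technique}
A random coloring that treats the colors symmetrically and is determined locally will be nearly equitable on every large part. If some vertices of each part also hold a second color in reserve, we can correct the remaining error one part at a time. The following lemma records this. The probabilistic tools are stated in Section \ref{Tools}.

\begin{lem}\label{Balance}
Let $k \geq 2$, $D \geq 1$ and $0<\delta\leq 1$. Put $\eta=\delta/(12k^2)$ and let $N \geq (D/\eta)^5$. Let $V_1,\ldots,V_m$ be a partition of $V(G)$ with $N \leq \card{V_i}<2N$, and let $Y$ be an independent set with $\card{Y\cap V_i}\geq\delta\card{V_i}$ for all $i$.

Suppose that independent random variables $(\xi_u)_{u\in V(G)}$ determine a partial $k$-coloring $\psi$, a pair $(a_y,b_y)$ of distinct colors for each $y\in Y$, and an event $B_v$ for each $v\in V(G)$, such that:
\begin{enumerate}
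\item $\psi(v)$, $B_v$ and, if $v \in Y$, the pair $(a_v,b_v)$ depend only on the $\xi_u$ with $u$ in a set $A_v$, where $\card{A_v}\leq D$ and each vertex lies in at most $D$ of the $A_v$;
\item each vertex gets all colors with equal probability and is uncolored with probability at most $\eta$, and each $(a_y,b_y)$ is uniformly distributed;
\item $\Pr(B_v)\leq 1/(12ND^2)$ for each $v$;
\item if no $B_v$ occurs, then $\psi$ extends to a proper $k$-coloring of $G$ in which every $y\in Y$ has color $a_y$ and has no neighbor of color $b_y$.
\end{enumerate}
Then the partition has a strong $k$-coloring.
\end{lem}
\begin{proof}
In $V_i$, count the vertices of each color, the uncolored vertices, and the vertices of $Y$ with each ordered pair. Let $E_i$ be the event that one of these $k^2+1$ counts differs from its mean by more than $\eta\card{V_i}$. Each count depends on at most $D\card{V_i}$ variables, and each variable changes it by at most $D$. By McDiarmid's inequality,
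\[\Pr(E_i)\leq 2(k^2+1)e^{-2\eta^2N/D^3}\leq 2(k^2+1)e^{-2N^{2/5}}\leq\frac{1}{12ND^2}.\]
For the last step, note that $24(k^2+1)D^2N\leq (D/\eta)^2N\leq N^2$ and $N\geq 48^5$. Each of the events $E_i$, $B_v$ depends on fewer than $2ND$ variables, and each variable affects at most $2D$ events. By the local lemma there is an outcome in which none occurs. Extend $\psi$ as in (4).

In $V_i$, each color is used by $\psi$ at most $\card{V_i}/k+\eta\card{V_i}$ times, and at most $2\eta\card{V_i}$ further vertices are colored in the extension. Choose target counts $\floor{\card{V_i}/k}$ or $\ceil{\card{V_i}/k}$ with sum $\card{V_i}$. Each color exceeds its target by at most $3\eta\card{V_i}+1\leq4\eta\card{V_i}$. On the other hand, each ordered pair belongs to at least $\delta\card{V_i}/k^2-\eta\card{V_i}=11\eta\card{V_i}$ vertices of $Y\cap V_i$.

While a color $a$ is above its target and a color $b$ is below, recolor from $a$ to $b$ a new vertex of $Y\cap V_i$ whose pair is $(a,b)$. We never run out of such vertices. Since $Y$ is independent, the coloring stays proper when this is done in all parts.
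\end{proof}

\section{Borodin--Kostochka when every part is big}
With only $\Delta$ colors, the difficulty is to color locally at all. We precolor small patches, far apart from each other. Some patches supply the vertices with a color in reserve. The others make every large ball in the rest of the graph colorable, whatever happens outside it. The use of random monochromatic pairs and of the growth of Gallai trees for this second purpose comes from the distributed algorithm of Ghaffari, Hirvonen, Kuhn and Maus \cite{GHKM}.

\subsection{The decomposition}\label{Cores}
Fix $k\geq3$ and a graph $G$ with $\Delta(G)\leq k$ in which every vertex is $k$-flexible. In particular, $G$ has no $K_k$. For each $v$ fix a proper $k$-coloring $\varphi_v$ of $G$ with at most $k-2$ colors on $N(v)$. A ball of radius $r$ in $G$ has fewer than $k^{r+1}$ vertices.

Put $s=16k^2+4$, let $R$ be a sufficiently large integer depending only on $k$, and put
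\[M=\left(1+\frac1{4k}\right)^{R-8k^2},\qquad \delta=\frac{1}{4R^2k^{s+1}}.\]
Let $V_1,\ldots,V_m$ be a partition with parts of size at least $1/\delta$. By Lemma \ref{Spread} there is a set of vertices at pairwise distance more than $s$ that has at least $\floor{\card{V_i}/(2k^{s+1})}$ members in each $V_i$. Extend it to a maximal set with the same distance property, and call its members \emph{centers}. Every vertex is within distance $s$ of a center.

For a center $y$ and $u\in N[y]$, define $C(y,u)$ as follows. If $d(y)<k$, it is empty. Otherwise it is a pair of neighbors of $y$, both different from $u$, that have the same color under $\varphi_y$. Such a pair exists because $y$ has at least $k-1$ neighbors other than $u$.

We give each center $y$ a \emph{core} $C_y$, which is either $N[y]$ or one of the sets $C(y,u)$. In the first case $y$ is \emph{spare}. Put $H=G-\bigcup_yC_y$, and write $B(x,r)$ for the ball of radius $r$ about $x$ in $H$. A vertex $x$ of $H$ is \emph{bad} if $\card{B(x,R)}\geq M$ but $B(x,R+s+1)$ contains no center.

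\begin{lem}\label{ChooseCores}
The cores can be chosen so that no vertex is bad and each $V_i$ contains at least $\delta\card{V_i}$ spare centers.
\end{lem}
\begin{proof}
Choose the cores independently. With probability $\frac12$ take $C_y=N[y]$, and otherwise take $C_y=C(y,u)$ for a uniformly random $u\in N[y]$.

Fix $x$ and explore $B(x,R+s)$ by breadth-first search. That is, examine $x$, and then the neighbors in $G$ of each vertex found to lie in $H$ at distance less than $R+s$ from $x$. The sets $N[y]$ are disjoint. The first time that we examine a vertex $u$ of some $N[y]$, we reveal $C_y$. Conditional on everything revealed before, $C_y=C(y,u)$ with probability at least $1/(2k+2)$. If this happens, then $u$ and $y$ both lie in $H$, so $y\in B(x,R+s+1)$ and $x$ is not bad.

Suppose $x$ is bad, and let $z\in B(x,R)$. Take a path in $G$ of length at most $s$ from $z$ to a center. The first vertex of this path that lies in some $N[y]$ gets examined, because the earlier ones lie in $H$. Hence $z$ is within distance $s+1$ of a center whose core is revealed. So at least $M/k^{s+2}$ cores are revealed, and
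\[\Pr(x\text{ is bad})\leq\left(1-\frac1{2k+2}\right)^{M/k^{s+2}}\leq2^{-R^2},\]
since $M$ is exponential in $R$ and $R$ is large.

In each $V_i$ choose at least $\delta\card{V_i}$ disjoint groups of $R^2$ centers. A given group contains no spare center with probability $2^{-R^2}$. Whether $x$ is bad depends only on the centers within distance $R+s+2$ of $x$. So each of our events shares a variable with $k^{O(R)}$ others, and the local lemma avoids them all.
\end{proof}

Fix such cores. Call a component of $H$ \emph{small} if it has fewer than $8k^2$ vertices. Distinct cores are at distance more than $s-2$, so a small component is adjacent to at most one core. If it is adjacent to $C_y$, assign it to $y$. If it is adjacent to no core, it is a component of $G$; it then contains a center, and we assign it to that center.

The \emph{patch} $P_y$ is the union of $C_y$ and the small components assigned to $y$. There are no edges between distinct patches. Let $H'$ be the graph obtained from $G$ by deleting all patches. It is the union of the components of $H$ that are not small.

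\begin{lem}\label{Ball}
Let $x\in V(H')$ and $B=B(x,R+s+1)$. Take a proper partial $k$-coloring of $G-B$ in which every patch $P_y$ is colored by $\varphi_y$ followed by some permutation of the colors. Then this coloring extends to $B$.
\end{lem}
\begin{proof}
Give each $v\in B$ the list of colors not used on its neighbors. This list has size at least $d_{G[B]}(v)$. The inequality is strict if $d_G(v)<k$. It is also strict if $v$ is a center of degree $k$, because then its core is a pair of neighbors with the same color. So if there is no extension, Lemma \ref{Gallai} shows that $G[B]$ is a Gallai tree, that all its vertices have degree $k$ in $G$, and that it contains no center. We will show that $x$ is bad.

Let $8k^2\leq r<R$ and put $U=B(x,r)$. Then $G[U]$ is a Gallai tree, and $\card{U}\geq8k^2$ since the component of $x$ is not small. By Lemma \ref{GallaiEdges}, at least $\card{U}/2$ edges of $G$ leave $U$.

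For each core adjacent to $U$, pick one of its neighbors in $U$. These vertices are at pairwise distance more than $s-4=16k^2$. So the balls of radius $8k^2$ about them in $G[U]$ are disjoint, and each has at least $8k^2$ vertices. Hence at most $\card{U}/(8k^2)$ cores are adjacent to $U$. At most $k^2$ edges leave any core, so at most $\card{U}/8$ edges join $U$ to cores.

Therefore at least $3\card{U}/8$ edges join $U$ to the rest of $H$, and $\card{B(x,r+1)}\geq(1+\frac1{4k})\card{U}$. It follows that $\card{B(x,R)}\geq M$. Thus $x$ is bad, a contradiction.
\end{proof}

\subsection{Doing the recoloring}

\begin{thm}\label{Main}
For every $k \geq 3$ there is $N$ such that the following holds. If $\Delta(G) \leq k$ and every vertex of $G$ is $k$-flexible, then every partition of $V(G)$ into parts of size at least $N$ has a strong $k$-coloring.
\end{thm}
\begin{proof}
We will choose $N$ to be a multiple of $k$ with $N \geq 1/\delta$, so we may assume that the part sizes lie in $[N,2N)$. Take the decomposition from Section \ref{Cores}, and let $Y$ be the set of spare centers.

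For each center $y$ choose a uniformly random permutation $\pi_y$ of the colors, and color $P_y$ by $\pi_y\circ\varphi_y$. For $y\in Y$ fix a color $\beta_y$ that $\varphi_y$ does not use on $N[y]$, and put $a_y=\pi_y(\varphi_y(y))$ and $b_y=\pi_y(\beta_y)$. This pair is uniformly distributed. Since $N[y]\subseteq P_y$, no neighbor of $y$ will ever have color $b_y$.

Split $V(H')$ greedily into at most $k^{2(R+s+2)+1}$ classes so that vertices in one class are at distance more than $2(R+s+2)$ in $G$. Process the classes in order. For each $x$ in the current class, erase any colors on $B(x,R+s+1)$, and then color this ball by a uniformly random extension of the coloring outside it. Extensions exist by Lemma \ref{Ball}. The balls for one class are disjoint and nonadjacent, so the choices can be made simultaneously. At the end we have a proper $k$-coloring $\psi$ of all of $G$.

The distribution of $\psi$ is invariant under permuting the colors. Let $\xi_u$ consist of a uniformly random permutation, used if $u$ is a center, and a uniformly random real number, used to choose the extension for the ball about $u$. The number of classes and the radii of the balls and patches are bounded in terms of $k$. So $\psi(v)$ depends only on the $\xi_u$ within some distance $\rho=\rho(k)$ of $v$.

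Now apply Lemma \ref{Balance} with $D=k^{\rho+1}$ and all the events $B_v$ empty. Both $D$ and $\delta$ depend only on $k$, so $N$ does too.
\end{proof}

\begin{thm}\label{StrongBK}
Let $k \geq 3$. If $G$ has no $K_k$, and either $\Delta(G) < k$ or $\Delta(G) = k \geq 9$, then every partition of $V(G)$ into parts of size at least $N(k)$ has a strong $k$-coloring.
\end{thm}
\begin{proof}
By Brooks' theorem and Theorem \ref{BKthm}, each component of $G$ is $(k-1)$-colorable, unless $k=3$ and the component is an odd cycle of length at least five. In such a cycle, the two neighbors of any given vertex can get the same color in a $3$-coloring. So every vertex is $k$-flexible, and Theorem \ref{Main} applies.
\end{proof}

\subsection{Parts of linear size}
To make the part size linear in $k$, we reduce to bounded $k$ by repeated halving, as in Alon \cite{Alon}. Only the case $\Delta\leq k-2$ of Theorem \ref{StrongBK} is needed, so this does not use Theorem \ref{BKthm}.

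\begin{thm}\label{Linear}
For every $\eps > 0$ there is $q_0$ such that if $q \geq q_0$ and $\Delta(G) \leq \min\set{(1-\eps)k, k-2}$, then every partition of $V(G)$ into parts of size $qk$ has a strong $k$-coloring.
\end{thm}
\begin{proof}
Let $k_0$ be large in terms of $\eps$. Suppose $k\geq k_0$ and $\Delta = \Delta(G)\leq k$. Put $k_1=\floor{k/2}$ and $k_2=\ceil{k/2}$. Cut every part into $q$ groups of size $k$. From each group independently, put a uniformly random set of $k_1$ vertices into $W_1$ and the rest into $W_2$.

By Hoeffding's inequality, a given vertex has more than $\Delta k_j/k+k^{2/3}$ neighbors in $W_j$ for some $j$ with probability at most $2e^{-2k^{1/3}}$. This event shares a group with at most $k^3$ others, so the local lemma avoids all of them. Then $G[W_j]$ has parts of size $qk_j$, and
\[\frac{\Delta(G[W_j])}{k_j}\leq\frac{\Delta}{k}+3k^{-1/3}.\]
Strong $k_j$-colorings of the two graphs, on disjoint sets of colors, combine to a strong $k$-coloring of $G$.

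Repeat until every instance has fewer than $k_0$ colors. Each step multiplies the number of colors by at most $\frac23$, so the ratio of maximum degree to number of colors grows in total by at most $24k_0^{-1/3}\leq\eps/2$. A final instance with $k'$ colors therefore has maximum degree at most $(1-\eps/2)k'\leq k'-2$, because $k'\geq(k_0-1)/2$. If $k<k_0$ from the start, the bound $k-2$ holds by hypothesis.

The case $k'=2$ is trivial. For the others, Theorem \ref{StrongBK} applies once $q_0\geq\max_{3\leq k'<k_0}N(k')$.
\end{proof}

\section{Fewer than $\Delta$ colors when every part is big}
We now create repeated colors in neighborhoods, following Reed \cite{Reed}. The new requirement is that the whole coloring be symmetric and local enough for Lemma \ref{Balance}.

\subsection{The decomposition}
We use the following consequence of Reed's dense decomposition, as given by Molloy and Reed \cite[Lemma 15.2]{MR}.

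\begin{lem}\label{Dense}
Let $G$ be $\Delta$-regular with $\Delta$ large, and let $1 \leq d\leq\Delta/100$. Then $V(G)$ has a partition into sets $S,D_1,\ldots,D_\ell$ such that:
\begin{enumerate}
\item $\Delta-8d\leq\card{D_i}\leq\Delta+4d$ for each $i$;
\item each vertex of $D_i$ has at least $\frac34\Delta$ neighbors in $D_i$;
\item the neighborhood of each vertex of $S$ contains at least $d\Delta$ nonadjacent pairs.
\end{enumerate}
\end{lem}

\subsection{Doing the recoloring}

\begin{thm}\label{StrongReed}
There is $C$ such that the following holds. Let $G$ have maximum degree $\Delta \geq C$ and clique number $\omega \leq \Delta-\Delta^{2/3}$, and let $\Delta-10^{-8}(\Delta-\omega) \leq k \leq \Delta$. Then every partition of $V(G)$ into parts of size at least $\Delta^{C\log\Delta}$ has a strong $k$-coloring.
\end{thm}
\begin{proof}
We may assume that $G$ is $\Delta$-regular. Indeed, we can repeatedly take two copies of the partitioned graph and join each vertex of degree less than $\Delta$ to its copy, which does not change $\omega$. We may also assume that the part sizes lie in $[N,2N)$, where $N\geq 2\Delta^4$ is a multiple of $k$ chosen below.

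Put $d=\floor{(\Delta-\omega)/100}$ and $t=\Delta-k$. Then $0\leq t\leq2\cdot10^{-6}d$. Take $S,D_1,\ldots,D_\ell$ from Lemma \ref{Dense}. We have $\card{D_i}\leq1.04\Delta$, so any two vertices of $D_i$ have at least $0.46\Delta$ common neighbors in $D_i$.

By Lemma \ref{Spread} there is a set $Y$ of vertices at pairwise distance more than $4$ that contains at least a fraction $\delta=1/(4\Delta^4)$ of each part. Each $D_i$ has at most one vertex of $Y$. A maximal matching in the complement of $G[D_i]$ leaves a clique uncovered, and so has at least $(\card{D_i}-\omega)/2\geq46d$ edges. Hence we may fix a sequence $M_i$ of $4d$ disjoint nonadjacent pairs in $D_i-Y$.

\smallskip\noindent\textbf{The first trial.} Independently, each vertex becomes \emph{active} with probability $1/100$ and then tries a uniformly random color. It keeps the color if no neighbor tries the same one. Define the events $B_v$ as follows.
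\begin{itemize}
\item For $v\in S$: fewer than $10^{-5}d$ colors are each kept by two neighbors of $v$.
\item For $v\in D_i$: more than $\Delta/50$ vertices of $D_i$ are active, or fewer than $d$ pairs of $M_i$ have both ends inactive.
\end{itemize}

\smallskip\noindent\textbf{Claim 1.} \textit{$\Pr(B_v)\leq e^{-\Omega(\Delta^{1/3})}$ for every $v$.}
For $v\in D_i$ this is the Chernoff bound. Let $v\in S$ and put $p=1/(100k)$. Let $X$ count the colors that are tried by exactly two neighbors of $v$, these two being nonadjacent, and are not tried by $v$. Then
\[\mathbb{E}X\geq d\Delta\cdot kp^2(1-p)^{\Delta}\geq \frac{d}{2\cdot10^{4}}.\]
Each of the $\Delta+1$ trials on $N[v]$ changes $X$ by at most $2$. By McDiarmid's inequality, $X\geq d/(4\cdot10^4)$ except with probability $e^{-\Omega(d^2/\Delta)}=e^{-\Omega(\Delta^{1/3})}$.

Now condition on the trials on $N[v]$. A color counted by $X$ is kept by both of its vertices unless one of at most $2\Delta$ vertices outside $N[v]$ tries it. So it is kept with probability at least $1-2\Delta p\geq0.9$. The indicators of the events ``$u$ tries $j$'' are negatively associated. For different colors, being kept is a decreasing function of disjoint sets of these indicators, so the Chernoff bound applies. At least half of the $X$ colors are kept, except with probability $e^{-\Omega(d)}$. This proves the claim.

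\smallskip\noindent\textbf{The reserve colors.} Each $y\in Y$ now discards any color it has, chooses a uniformly random pair $(a_y,b_y)$ of distinct colors, and takes color $a_y$. We uncolor its neighbors of color $a_y$ or $b_y$, and from now on we regard $y$ as using both colors. At most one vertex of $Y$ is within distance $2$ of any $v$. So this step destroys at most three repeated colors on $N(v)$ and adds at most one extra color there.

\smallskip\noindent\textbf{The three stages.} We divide the uncolored vertices into \emph{objects}. In each $D_i$, the first $d$ pairs of $M_i$ with both ends inactive (all of them, if there are fewer) are the objects of stage~1. Both ends of such a pair will get the same color. The objects of stage~3 are the inactive vertices of $D_i-Y$ that lie in none of these pairs and are adjacent to both ends of at least $d/20$ of them. Every other uncolored vertex is an object of stage~2.

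Two objects are adjacent if an edge joins them. An uncolored object is \emph{ready} if all adjacent objects of earlier stages are colored. We only ever color ready objects, and only with \emph{available} colors, meaning colors not used on any neighbor.

\smallskip\noindent\textbf{Claim 2.} \textit{Suppose a ready object contains a vertex $v$ for which $B_v$ does not occur. Then it has more available colors than uncolored adjacent objects of its own stage.}
Note that adjacent objects of later stages are still uncolored.

A pair in $D_i$ has at most $\Delta/2$ neighbors outside $D_i$. At most $\Delta/50+2d+1$ vertices of $D_i$ are active, paired or in $Y$. Even allowing for the extra color of a vertex of $Y$, the total is less than $k$. This settles stage~1.

If $v\in S$, at least $10^{-5}d-3$ colors are repeated on $N(v)$. So the number of available colors exceeds the number of uncolored neighbors by at least $10^{-5}d-4-t>0$.

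Let $v\in D_i$ be of stage~2. Say that $h$ vertices of $D_i$ are adjacent to both ends of at least $d/20$ of the $d$ chosen pairs. Counting common neighbors of the pairs gives $hd+1.04\Delta d/20\geq0.46\Delta d$, so $h\geq0.408\Delta$. Discarding the vertices that are active, paired or in $Y$ leaves at least $0.36\Delta$ vertices of stage~3. Since $v$ is adjacent to all but at most $0.29\Delta$ vertices of $D_i$, it has at least $0.07\Delta>t+1$ neighbors of stage~3. These are uncolored, which is enough.

Finally, a ready vertex of stage~3 is adjacent to both ends of at least $d/20$ colored pairs, and $d/20>t+1$. This proves the claim.

\smallskip\noindent\textbf{Coloring locally.} Put $T=\ceil{100\ln\Delta}$ and run $3T$ rounds of the standard random trial \cite{Johansson}. In each round, every ready object that has an available color tries, with probability $\frac12$, a uniformly random one. It keeps the color if no adjacent object tries the same one. Let $\psi$ be the resulting partial coloring.

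Adjacent objects that try in the same round have the same stage. So an object covered by Claim 2 is colored with probability at least $\frac14$ in each round in which it is ready. An object has to wait, directly or indirectly, for fewer than $5\Delta^2$ others. Together with Claim 1, this shows that a given vertex is left uncolored with probability at most
\[5\Delta^2\left((3/4)^T+e^{-\Omega(\Delta^{1/3})}\right)\leq\Delta^{-20}\leq\frac{\delta}{12k^2}.\]

If no $B_v$ occurs, Claim 2 lets us color all the remaining objects, stage by stage, and no neighbor of $y \in Y$ gets color $b_y$. The distribution of $\psi$ is invariant under permuting the colors. Store the random choices of each object at one of its vertices. Each $D_i$ has diameter at most $2$, so $\psi(v)$ and $B_v$ depend only on choices made within distance $O(\log\Delta)$ of $v$.

We may therefore take $D$ and $N$ in Lemma \ref{Balance} to be $\Delta^{O(\log\Delta)}$. Then Claim 1 gives $\Pr(B_v)\leq1/(12ND^2)$ for large $\Delta$, and the lemma applies.
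\end{proof}

\begin{problem}
Is the second example in Lemma \ref{Examples} the worst one? That is, for $\Delta\geq2$, do parts of size $qk$ have a strong $k$-coloring whenever $k\geq\Delta+1+(\Delta-1)/q$? The case $q=1$ is the strong coloring conjecture. Also, can the constant $10^{-8}$ in Theorem \ref{StrongReed} be replaced by any number less than $\frac12$, for sufficiently large parts?
\end{problem}

\section{List coloring lemmas}
A \emph{Gallai tree} is a connected graph in which every block is a complete graph or an odd cycle. Connected induced subgraphs of Gallai trees are Gallai trees. The following is due to Borodin \cite{Borodin} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}.

\begin{lem}\label{Gallai}
Let $F$ be a connected graph with lists satisfying $\card{L(v)}\geq d_F(v)$ for all $v$. If $F$ is not $L$-colorable, then $F$ is a Gallai tree and $\card{L(v)}=d_F(v)$ for all $v$.
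\end{lem}

\begin{lem}\label{GallaiEdges}
Let $k\geq3$ and let $G$ have no $K_k$. If $G[U]$ is a Gallai tree and every vertex of $U$ has degree $k$ in $G$, then at least $\card{U}/2$ edges leave $U$.
\end{lem}
\begin{proof}
A block on $b$ vertices has at most $\frac{k-1}{2}(b-1)$ edges if it is complete, and at most $\frac54(b-1)$ edges if it is an odd cycle of length at least five. Both bounds are at most $\frac{2k-1}{4}(b-1)$. The numbers $b-1$ sum to $\card{U}-1$, so the degrees in $G[U]$ sum to at most $(k-\frac12)\card{U}$.
\end{proof}

\section{Independent transversals and probabilistic tools}\label{Tools}
Haxell \cite{Hax01} proved that if a graph has maximum degree at most $L$, where $L \geq 1$, then any family of disjoint vertex sets of size at least $2L$ has an independent transversal. We used this in the following form.

\begin{lem}\label{Spread}
Suppose every vertex of $G$ is within distance $s$ of at most $L$ other vertices, where $L \geq 1$. For any partition $V_1,\ldots,V_m$ of $V(G)$, there is a set of vertices at pairwise distance more than $s$ that has at least $\floor{\card{V_i}/(2L)}$ members in each $V_i$.
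\end{lem}
\begin{proof}
Choose $\floor{\card{V_i}/(2L)}$ disjoint sets of size $2L$ in each $V_i$. Apply Haxell's theorem to the graph that joins vertices at distance at most $s$.
\end{proof}

The local lemma says that if each event in a finite family has probability at most $p$ and is mutually independent of all but at most $r$ of the others, and $ep(r+1)\leq1$, then with positive probability none occurs.

McDiarmid's inequality says that a function of $n$ independent variables, each of which changes it by at most $c$, deviates from its mean by more than $\lambda$ with probability at most $2e^{-2\lambda^2/(nc^2)}$. For both results see \cite{MR}.

The Chernoff--Hoeffding bounds for sums of independent indicators also hold for negatively associated indicators. The indicators for sampling without replacement, and for independently throwing balls into bins, are negatively associated. Negative association is preserved by taking unions of independent families and by taking decreasing functions of disjoint subfamilies; see \cite{DR}.

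\end{document}
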